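\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\E{\mathcal E}
\def\LL{\mathfrak L}
\def\Ent{{\rm Ent}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A sharp strong maximum principle\\ for nonlocal operators with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider symmetric nonlocal operators of order at most $\beta\in(1,2]$ whose jump measure is merely measurable and dominates a L\'evy measure $\nu$. We give an integral test on $\nu$ under which all of them obey the strong maximum principle. The test is necessary and sufficient for all measures of order zero and, in dimension $n\ge2$, for all rotation invariant measures. It determines the critical order $\beta$ for every $\nu$. A one-dimensional example shows that necessity does not hold without some restriction on $\nu$.

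\medskip
\noindent
{\footnotesize\textbf{2020 Mathematics Subject Classification:} 35B50; 35R11; 47G20.}
\end{abstract}

\section{Introduction}

The subject of this paper is the strong maximum principle for symmetric nonlocal operators
$$
\LL_Ju(x)={\rm P.V.}\int_{\R^n}(u(x)-u(y))\,J(x,dy).
$$
We mean its uniform version: a nonnegative supersolution in a domain $\Omega\subseteq\R^n$ either vanishes in $\Omega$, or is bounded away from zero on each compact subset. The model case is
\begin{equation}
\label{eq:model}
J(x,dy)=C_{n,s}\,\frac{\chi_Z(x,y)}{|x-y|^{n+2s}}\,dy,\qquad Z=(U_1\times U_2)\cup(U_2\times U_1),
\end{equation}
where $s\in(0,1)$ and $U_1,U_2$ are open sets containing $\Omega$. It covers the Dirichlet, the Restricted and the Semirestricted Laplacians, and was settled by Musina and Nazarov \cite[Theorem 4.1]{MN}.

Two kinds of extensions are known. The first one comes from Harnack inequalities and needs quantitative ellipticity. We refer to \cite{DK}, and to \cite{BBCK} for kernels lying between $|x-y|^{-n-\alpha}$ and $|x-y|^{-n-\beta}$, $0<\alpha<\beta<2$. The second one, which is closest to our work, is due to Jarohs and Weth \cite{JW}. They take a kernel $J(x,y)\ge j(x-y)$ with the uniform L\'evy integrability property, and only ask $j$ to be nontrivial near the origin. In return they impose the bounded drift condition
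\begin{equation}
\label{eq:J3}
\sup_x\int_{\R^n}(1\wedge|z|)\,|J(x,x+z)-J(x,x-z)|\,dz<\infty.
\end{equation}
This is automatic for kernels of order below one, but in higher order it excludes general measurable coefficients. For the relation between maximum principles and irreducibility see \cite{KK} and, for bounded kernels, \cite{CMS}.

\medskip
We ask how much a kernel must be bounded from below if nothing like (\ref{eq:J3}) is assumed. Fix $\beta\in(1,2]$ and a symmetric Borel measure $\nu$ on $\R^n\setminus\{0\}$, $n\ge1$, such that
$$
\int_{\R^n}(1\wedge|z|^\beta)\,\nu(dz)<\infty .
$$
A {\em jump measure} is a measure $dJ=J(x,dy)\,dx$ on $\{x\ne y\}$ that is symmetric in $x,y$. An example is $J_\nu(x,A)=\nu(A-x)$. We write $J\in\mathcal K_\beta(\nu;\Omega)$ if each point of $\Omega$ is the center of a ball $B\subset\Omega$ such that, for some $\kappa>0$,
\begin{equation}
\label{eq:class}
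\sup_{x\in B}\int_{\R^n}(1\wedge|x-y|^\beta)\,J(x,dy)<\infty,\qquad J\ge\kappa J_\nu\quad\text{on }B\times B.
\end{equation}
For $\beta=2$ the first requirement is just L\'evy integrability. Neither $J$ nor $\nu$ needs to have a density. We put
$$
\delta u=u(x)-u(y),\qquad \E_J(u,\f)=\frac12\iint\delta u\,\delta\f\,dJ .
$$
Let $a\in L^\infty_{\rm loc}(\Omega)$. A measurable function $u\ge0$ on $\R^n$ is a {\em supersolution} in $\Omega$ if $u\in L^2(D)$ and $\iint_{D\times D}(\delta u)^2dJ<\infty$ for all $D\Subset\Omega$, and
$$
\E_J(u,\f)+\int_\Omega au\f\,dx\ge0
$$
for all bounded $\f\ge0$ with compact support in $\Omega$ and $\E_J(\f,\f)<\infty$. The positive part of $\delta u\,\delta\f$ is $J$-integrable, so no tail assumption is needed. The property of the pair $(\nu,\beta)$ that we study is the following.

\begin{itemize}
\item[(SMP)] {\em For every domain $\Omega$, every $J\in\mathcal K_\beta(\nu;\Omega)$ and every $a\in L^\infty_{\rm loc}(\Omega)$, a supersolution $u\ge0$ either vanishes a.e.\ in $\Omega$ or satisfies $\inf_Du>0$ for all $D\Subset\Omega$.}
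\end{itemize}

Let the probability measure $G$ be the fundamental solution of $1+\LL_{J_\nu}$, and set
$$
T(\ell)=\sup\big\{G(A)~|~|A|\le e^{-\ell}\big\},\qquad I(L)=\int_1^L\Big(\frac{T(\ell)}{\ell}\Big)^{1/\beta}d\ell .
$$
Our main result, Theorem \ref{T:main}, says that $I(\infty)<\infty$ implies (SMP). The converse holds if $\nu$ has order zero, and if $n\ge2$ and $\nu$ is rotation invariant. For any other $\nu$ it holds unless $I(L)$ grows more slowly than every iterated logarithm. This last exception does occur for $n=1$.

For instance, the kernel in (\ref{eq:model}) can be replaced by any positive, symmetric, uniformly L\'evy integrable kernel that dominates
$$
|x-y|^{-n}\Big(\log\log\frac1{|x-y|}\Big)^\gamma,\qquad\gamma>2,
$$
near the diagonal. This is false for $\gamma=2$. In particular, (\ref{eq:J3}) cannot simply be deleted from the theorem of \cite{JW}.

The proof in \cite{MN} uses a De Giorgi iteration and the explicit barrier for $(-\Delta)^s$. In place of these we use an entropy inequality and the Herbst argument from concentration of measure, see \cite{Le} and, for jump processes, \cite{BL}. The counterexamples are obtained by adding to $J_\nu$ a small symmetric kernel that creates a strong drift on very thin sets.

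\medskip
Section \ref{S:prel} collects facts about translation invariant operators. Section \ref{S:point} contains the lower bounds for supersolutions, and Section \ref{S:barrier} the barriers behind the counterexamples. The main theorem and its corollaries are in Section \ref{S:main}. The exceptional one-dimensional measure is constructed in the Appendix.

\bigskip
{\small
\noindent{\bf Notation.}
We abbreviate $\LL_{J_\nu}$, $\E_{J_\nu}$ to $\LL_\nu$, $\E_\nu$. For a symmetric function $K\ge0$ we write $\LL_K$, $\E_K$ when $dJ=K\,dxdy$, and we put $\|K\|_\beta=\sup_x\int|x-y|^\beta K(x,y)\,dy$. Suprema and infima of measurable functions are essential ones. Further, $B_r=\{|x|<r\}$, $x=(x_1,x')$, $u^\pm=\max\{\pm u,0\}$, and $\chi_A$ is the characteristic function of $A$. Positive constants $c,c_0,c_1$ depend only on $n$ and $\beta$, while $C$ may also depend on other fixed data.}

\section{Preliminaries}\label{S:prel}

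Let $\psi(\xi)=\int(1-\cos\xi\cdot z)\,\nu(dz)$, and let $\mu_t$ be the probability measure with Fourier transform $e^{-t\psi}$. Then $G=\int_0^\infty e^{-t}\mu_t\,dt$ and $\widehat G=1/(1+\psi)$. Since $\LL_\nu\f\in L^1(\R^n)$ for $\f\in C_0^\infty(\R^n)$, the distribution $\LL_\nu V$ is defined for bounded $V$, and it is continuous under bounded a.e.\ convergence. Inequalities for $\LL_\nu V$ are understood in $\mathcal D'(\R^n)$.

We put
$$
h(r)=1+\int_{\R^n}\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz),
$$
and fix a smooth function $\phi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and is positive exactly on $[0,2)$. Estimating second differences we get
\begin{equation}
\label{eq:cut}
\LL_\nu\big[\phi(|x|/r)\big]\le c\,h(r),\qquad \LL_\nu\big[\phi(|x'|/r)\big]\le c\,h(r).
\end{equation}
The function $(1+\LL_\nu)[\phi(|x|/r)]$ is nonpositive outside $B_{2r}$, and its integral with respect to $G$ equals $1$. Hence
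\begin{equation}
\label{eq:Glow}
G(B_{2r})\ge c/h(r).
\end{equation}

We shall often use Kato's inequality.

\begin{Lemma}
\label{L:Kato}
Let $V,W,F,\widetilde F$ be bounded, $\LL_\nu V\le F$ and $\LL_\nu W\le\widetilde F$. Then
$$
\LL_\nu\max\{V,W\}\le F\chi_{\{V\ge W\}}+\widetilde F\chi_{\{V<W\}}.
$$
\end{Lemma}

\proof
Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $0\le\Theta'\le1$. For the mollified functions convexity gives
$$
\LL_\nu\big(V+\Theta(W-V)\big)\le\big(1-\Theta'(W-V)\big)F+\Theta'(W-V)\widetilde F .
$$
Remove the mollification, and then let $\Theta'\nearrow\chi_{(0,\infty)}$.
\QED

Let $c_0\ge1$ be the constant found in the next proof. A pair $(\tau,\ell)$ with $\tau>0$, $\ell\ge1$ is called {\em admissible} if $\mu_\tau\ge\frac12\,g\,dx$ for some probability density $g\le c_0e^\ell$.

\begin{Lemma}
\label{L:spread}
If $\ell\ge1$ and $\tau=12\,T(\ell)\le1$, then $(\tau,\ell)$ is admissible.
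\end{Lemma}

\proof
Stein's maximal theorem for symmetric Markov semigroups \cite[Chapter III, \S3]{St} gives $\|\sup_{t>0}|\mu_t*f|\|_2\le c_1\|f\|_2$ with $c_1\ge1$. Let $A$ be open, $|A|\le e^{-\ell}/(16c_1^2)$. The function $\mu_t(A-x)$ is lower semicontinuous in $(t,x)$, so its supremum in $t$ can be taken over the rationals. Thus
$$
A^*=\big\{x~|~\mu_t(A-x)>1/4\ \text{ for some }t>0\big\}
$$
is open and $|A^*|\le e^{-\ell}$. For $0<t<\tau$ the semigroup property gives $\mu_\tau(A)\le\frac14+\mu_t(A^*)$. Averaging in $t$ we obtain
$$
\mu_\tau(A)\le\frac14+\frac e\tau\,T(\ell)<\frac12 .
$$
We can choose $A$ so that it carries the singular part of $\mu_\tau$ and contains the set where the density exceeds $32c_1^2e^\ell$. The normalized restriction of $\mu_\tau$ to $\R^n\setminus A$ provides $g$, with $c_0=64c_1^2$.
\QED

The next lemma is a modified logarithmic Sobolev inequality for
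$$
\Ent(f)=\int_{\R^n}\big((1+f)\log(1+f)-f\big)dx .
$$

\begin{Lemma}
\label{L:ent}
Let $(\tau,\ell)$ be admissible. If $f\ge0$ is bounded, has compact support and $\E_\nu(f,f)<\infty$, then
$$
\Ent(f)\le2\tau\,\E_\nu\big(f,\log(1+f)\big)+\|f\|_1\log\big(1+c_0e^\ell\|f\|_1\big).
$$
\end{Lemma}

\proof
The functional $\mathcal D(f)=\E_\nu(f,\log(1+f))$ is translation invariant. It is also convex, because $(p,q)\mapsto(p-q)\log(p/q)$ is convex. By Jensen's inequality,
$$
-\frac d{dt}\Ent(\mu_t*f)=\mathcal D(\mu_t*f)\le\mathcal D(f).
$$
Since $\mu_\tau$ is the mean of $g\,dx$ and another probability measure, the convexity of $\Ent$ yields
$$
\Ent(f)-\tau\mathcal D(f)\le\Ent(\mu_\tau*f)\le\tfrac12\Ent(g*f)+\tfrac12\Ent(f).
$$
Finally, $\Ent(g*f)\le\int(g*f)\log(1+g*f)\,dx$ and $g*f\le c_0e^\ell\|f\|_1$.
\QED

\begin{Lemma}
\label{L:rad}
If $n\ge2$ and $\nu$ is rotation invariant, then $T(\ell)\le c/h(e^{-\ell/(4n)})+c\,e^{-\ell/4}$.
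\end{Lemma}

\proof
Averaging over spheres gives $1+\psi(\xi)\ge c\,h(1/|\xi|)$. Hence, splitting at $|\xi|=\sqrt r$,
$$
G(B_r)\le2\int e^{-|x|^2/(2r^2)}dG=c\int\frac{e^{-|\xi|^2/2}}{1+\psi(\xi/r)}\,d\xi\le\frac c{h(\sqrt r)}+c\,r^{n/2}.
$$
Let $m=2n+1$. The restriction of $\mu_{t/m}$ to $\R^n\setminus B_r$ is a mixture of uniform measures on spheres of radius at least $r$. Its Fourier transform is therefore bounded by $c(1+r|\xi|)^{-1/2}$, and its $m$-th convolution power has density at most $c\,r^{-n}$. Thus $\mu_t(A)\le m\,\mu_{t/m}(B_r)+c\,r^{-n}|A|$, and so $G(A)\le m^2G(B_r)+c\,r^{-n}|A|$. Take $r=e^{-\ell/(2n)}$.
\QED

\section{Pointwise estimates for supersolutions}\label{S:point}

In this section $J\in\mathcal K_\beta(\nu;\Omega)$ and $u\ge0$ is a supersolution in $\Omega$. We begin with positivity almost everywhere. The first assertion below is the familiar logarithmic (Picone) estimate, compare with \cite{BF,DKP,Li}. The idea of using lattice paths comes from \cite{JW}.

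\begin{Lemma}
\label{L:ae}
We have $J\big((\Omega\cap\{u=0\})\times\{u>0\}\big)=0$. If $T(\ell)\to0$ as $\ell\to\infty$, then either $u=0$ a.e.\ in $\Omega$ or $u>0$ a.e.\ in $\Omega$.
\end{Lemma}

\proof
For $\eta\in C_0^\infty(\Omega)$ and $u_\eps=u+\eps$ we have the identity
\begin{equation}
\label{eq:Pic}
\delta u\;\delta\Big(\frac{\eta^2}{u_\eps}\Big)=(\delta\eta)^2-\bigg(\eta(x)\sqrt{\frac{u_\eps(y)}{u_\eps(x)}}-\eta(y)\sqrt{\frac{u_\eps(x)}{u_\eps(y)}}\,\bigg)^2 .
\end{equation}
Testing with $\eta^2/u_\eps$ shows that the $J$-integral of the last square stays bounded as $\eps\to0$. The square tends to infinity where $\eta(x)\ne0$ and $u(x)=0<u(y)$. Fatou's lemma gives the first claim.

Let $B$ be as in (\ref{eq:class}) and $v=\chi_{\{u>0\}}$. For all $z$ in a set $\mathcal Z$ of full $\nu$-measure we now have $v(x+z)=v(x)$ a.e.\ in $B\cap(B-z)$. A mollification $\tilde v$ of $v$ has this property everywhere in a slightly smaller ball $\widetilde B$.

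For each $r>0$ the set $\mathcal Z\cap B_r$ contains a basis $z_1,\dots,z_n$. Indeed, otherwise $\nu$ would be finite outside a hyperplane $\Pi\ni0$, so that $G(\Pi)>0$, contrary to $T\to0$. Given $x,y\in\widetilde B$, write $y-x=\sum t_iz_i$. Follow the points $x+\sum\lfloor\theta t_i\rfloor z_i$, $0\le\theta\le1$, changing one coefficient at a time. This is a path with steps $\pm z_i$ that stays within $nr$ of the segment $[x,y]$ and ends within $nr$ of $y$. Letting $r\to0$ we get $\tilde v(x)=\tilde v(y)$. So $v$ is a.e.\ constant in $B$, and hence in the connected set $\Omega$.
\QED

The central estimate is a De Giorgi-type lemma. We translate the point under consideration to the origin and fix $R$ so that $\overline B_{3R}$ lies in a ball where (\ref{eq:class}) holds. The constants $C$ do not depend on $u$, nor on the parameters $\lambda,\tau,\ell$ below.

\begin{Lemma}
\label{L:DG}
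Let $I(\infty)<\infty$. There is $\eps_0>0$, independent of $u$, such that
$$
|\{u<1\}\cap B_{3R}|\le\eps_0\quad\Longrightarrow\quad u\ge\tfrac14\ \text{ a.e.\ in }B_R .
$$
\end{Lemma}

\proof
Take any function $\zeta$ such that
\begin{equation}
\label{eq:zeta}
\tfrac12\le\zeta\le1,\qquad\zeta=\tfrac12\ \text{ in }B_R,\qquad\zeta=1\ \text{ outside }B_{2R},\qquad{\rm Lip}\,\zeta\le1/R .
\end{equation}
For $\lambda\ge1$ we put
$$
w=1-u-\zeta,\quad v=w^+,\quad S=\{v>0\},\quad p=e^{\lambda v},\quad f=p-1,\quad X(\lambda)=\int_Sp\,dx .
$$
Then $0\le v\le\frac12$, $S\subset B_{2R}\cap\{u<1\}$, and $f$ is a legitimate test function. We have
$$
\delta w\,\delta f=\delta v\,\delta p+f(x)w^-(y)+f(y)w^-(x).
$$
Let $\Sigma=\{(x,y)~|~p(x)>p(y)\}\subset S\times\R^n$. By symmetry, $\E_J(v,f)=\iint_\Sigma\delta v\,\delta p\,dJ$, and the inequality for $u$ gives
\begin{equation}
\label{eq:Cacc}
\E_J(v,f)+\iint f(x)w^-(y)\,dJ\le CX+\iint_\Sigma|\delta\zeta|\,\delta p\,dJ .
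\end{equation}
On $\Sigma$ the ratio $\theta=\delta p/p(x)$ satisfies $0<\theta\le1\wedge(\lambda\,\delta v)$. The exponent conjugate to $\beta$ is at least $2$, so Young's inequality yields $\lambda|\delta\zeta|\theta\le\frac12\theta^2+\lambda^\beta|\delta\zeta|^\beta$. Hence
\begin{equation}
\label{eq:Young}
|\delta\zeta|\,\delta p\le\tfrac12\,\delta v\,\delta p+\lambda^{\beta-1}|\delta\zeta|^\beta p(x)\qquad\text{on }\Sigma .
\end{equation}
By (\ref{eq:Cacc}) and the upper bound in (\ref{eq:class}) we get $\E_J(v,f)\le C\lambda^{\beta-1}X$. The lower bound in (\ref{eq:class}) gives
\begin{equation}
\label{eq:comp}
\E_\nu(v,f)\le\kappa^{-1}\E_J(v,f)+\nu(\R^n\setminus B_R)\,X .
\end{equation}
Therefore the estimate
\begin{equation}
\label{eq:Lambda}
\E_\nu\big(f,\log(1+f)\big)=\lambda\,\E_\nu(v,f)\le\Lambda\,(\lambda^2+X)
\end{equation}
holds with $\Lambda=C\lambda^\beta$.

Now we run the Herbst argument on $Y(\lambda)=\log(\lambda^2+X(\lambda))$. Since $\lambda X'=\Ent(f)+\|f\|_1$ and $\|f\|_1\le X$, Lemma \ref{L:ent} and (\ref{eq:Lambda}) give
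$$
\lambda Y'=\frac{2\lambda^2+\lambda X'}{\lambda^2+X}\le3+2\tau\Lambda+\log c_0+\ell+Y .
$$
In other words,
\begin{equation}
\label{eq:Herbst}
\Big(\frac Y\lambda\Big)'\le c\,\frac{\ell+\tau\Lambda}{\lambda^2}\qquad\text{for every admissible pair }(\tau,\ell).
\end{equation}
Put $\lambda_k=(2^k/T(2^k))^{1/\beta}\nearrow\infty$. As $T$ is nonincreasing, $I(\infty)<\infty$ is equivalent to $\sum2^k/\lambda_k<\infty$, and it implies $T\to0$. For large $j$ and $\lambda\in[\lambda_j,\lambda_{j+1}]$ we use $\ell=2^{j+1}$ and $\tau=12\,T(\ell)$, see Lemma \ref{L:spread}. Then $\ell+\tau\Lambda\le C2^j$. For large $k$, integration of (\ref{eq:Herbst}) gives
$$
\sup v=\lim_{\lambda\to\infty}\frac{Y(\lambda)}\lambda\le\frac{\log(\lambda_k^2+e^{\lambda_k}|S|)}{\lambda_k}+C\sum_{j\ge k}\frac{2^j}{\lambda_j}.
$$
If $k$ is large enough and $\eps_0=e^{-\lambda_k}$, the right-hand side is at most $\frac14$. In $B_R$ this means $\frac12-u\le\frac14$.
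\QED

\section{Barrier functions}\label{S:barrier}

The construction rests on the following mechanism. Suppose a symmetric kernel joins a set to a several times larger one, placed at distance of order $\rho$ in the direction $x_1$. It can then produce a drift $\rho^{1-\beta}$ while $\|K\|_\beta$ stays bounded. We stack such sets as the superlevel sets of a function $V$ for which $\LL_\nu V$ does not exceed this drift.

The numbers $2^{-i}$, $i\ge0$, are called {\em dyadic}, and {\em $\eta$-periodic} means invariant under $\eta\mathbb Z^n$. All periods will be dyadic. For a periodic set we put $[E]=|E\cap[0,1)^n|$. For a {\em cylinder} $E=\R\times E'$ with bounded $E'\subset\R^{n-1}$ we put $[E]=|E'|$.

A {\em cascade} consists of finitely many stages $k=1,\dots,m$. Its data are numbers $1\ge\rho_1\ge\dots\ge\rho_m>0$, integers $N_k\ge0$, functions $W_k$, sets $S_k$, and sets $P_0,\dots,P_m$ of positive measure. With
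$$
W_0=0,\qquad b_k=\rho_k^{1-\beta},\qquad H_k=\sum_{i\le k}N_i\rho_i,\qquad E_{k,j}=\{W_k>H_{k-1}+j\rho_k\},
$$
we require the following for $k=1,\dots,m$.
\begin{itemize}
\item[(C1)] Either, for all $k$, the number $\rho_k$ is dyadic and the sets $P_{k-1},P_k,S_k,E_{k,j}$ ($j\ge0$) are $\rho_k$-periodic; or, for all $k$, these sets are cylinders contained in $\{|x'|<\rho_k\}$.
\item[(C2)] $0\le W_k\le H_k$, \ $\LL_\nu W_k\le b_k$, \ and $W_k\le W_{k-1}$ outside $S_k$.
\item[(C3)] $[E_{k,j-1}]\ge7[E_{k,j}]$ for $1\le j<N_k$.
\item[(C4)] $P_k\subset S_k\cap\{W_k=H_k\}$ \ and \ $100\,b_k[S_k]\le[P_{k-1}]$.
\end{itemize}
We call $H_m$ the {\em height} of the cascade. A kernel $K\ge0$ is {\em simple} if it is bounded, symmetric, and vanishes for $|x-y|>9n$.

\begin{Lemma}
\label{L:flux}
Given a cascade, let $V=\max_kW_k$. For each $M\ge1$ there are a simple kernel $K$ and a bounded function $F\ge\LL_\nu V$ such that
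$$
\|K\|_\beta\le c/M,\qquad F+\LL_K(Mx_1+V)\le-b_1\quad\text{on }\{V>0\}.
$$
\end{Lemma}

\proof
Let $R_k=\bigcup_{i>k}S_i$. By (C4), $[R_k]\le[P_k]/99$ for $0\le k\le m$. The sets $S_k\setminus R_k$ are disjoint and cover $\{V>0\}$, and $V=\max_{i\le k}W_i$ outside $R_k$. Since $b_k$ is nondecreasing, Lemma \ref{L:Kato} and induction give
$$
\LL_\nu V\le F:=\sum_kb_k\chi_{S_k\setminus R_k}.
$$

Put $A_{k,j}=E_{k,j}\setminus(E_{k,j+1}\cup R_k)\subset S_k\setminus R_k$. To the stage $k$ we attach the following pairs of sets $(A,A')$:
$$
(A_{k,j},A_{k,j-1})\ \text{ for }1\le j<N_k,\qquad\text{and}\qquad\big(S_k\setminus(E_{k,1}\cup R_k),\ P_{k-1}\setminus R_{k-1}\big).
$$
Their first members form a partition of $S_k\setminus R_k$, and $V(y)\ge V(x)-2\rho_k$ for $x\in A$, $y\in A'$. For pairs of the first kind we have $P_k\subset E_{k,j-1}$, so (C3) gives
$$
[A']\ge\big(\tfrac67-\tfrac1{99}\big)[E_{k,j-1}]\ge5[A].
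$$
For the last pair, $[A']\ge\frac{98}{99}[P_{k-1}]\ge98\,b_k[A]$. In both cases $[A']>0$.

Let $Q_k=[3\rho_k,7\rho_k)\times[-2\rho_k,2\rho_k)^{n-1}$. By (C1), for $x\in A$ and $y\in A'$,
$$
|A'\cap(x+Q_k)|=\omega_k[A'],\qquad|A\cap(y-Q_k)|=\omega_k[A],
$$
where $\omega_k=(4\rho_k)^n$ for periodic sets and $\omega_k=4\rho_k$ for cylinders. Summing over all stages and pairs, we define the flux
$$
\Phi(x,y)=\sum\frac{4b_k}{\omega_k[A']}\,\chi_A(x)\,\chi_{A'}(y)\,\chi_{Q_k}(y-x).
$$
A point $x\in S_k\setminus R_k$ lies in at most two second members, namely in some $A_{k,j}$ and in $P_k\setminus R_k$. Thus
$$
\int\Phi(x,y)\,dy=4b_k,\qquad\int\Phi(y,x)\,dy\le\tfrac45b_k+\tfrac4{98}\le b_k .
$$
Let $\Psi=Mx_1+V$. Where a term of stage $k$ in $\Phi$ is positive, we have $\Psi(y)-\Psi(x)\ge(3M-2)\rho_k\ge M\rho_k$. Hence
$$
K(x,y)=\frac{\Phi(x,y)+\Phi(y,x)}{|\Psi(x)-\Psi(y)|}\qquad(0/0:=0)
$$
is simple, and $\LL_K\Psi(x)=\int(\Phi(y,x)-\Phi(x,y))\,dy\le-3b_k$ on $S_k\setminus R_k$. Finally, any $x\in\R^n$ lies in at most three members of pairs. Each of them, of stage $k$ say, contributes at most $c\rho_k^\beta b_k/(M\rho_k)=c/M$ to $\int|x-y|^\beta K\,dy$.
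\QED

We say that {\em high cascades exist} if, for all $H_*\ge1$ and $\rho_*>0$, there is a cascade with $\rho_1\le\rho_*$ and height in $[H_*,H_*+1]$.

\begin{Lemma}
\label{L:counter}
Assume that high cascades exist. Let $\Omega$ be a bounded domain and $\eps>0$. Then there are a symmetric kernel $K\ge0$ with $\|K\|_\beta\le\eps$ and a function $0\le u\le1$ with the following properties. For $dJ=dJ_\nu+K\,dxdy$ and $a=0$, the function $u$ is a supersolution in $\Omega$, $\E_J(u,u)<\infty$, and
\begin{equation}
\label{eq:bad}
u>0\ \text{ a.e.\ in }\Omega,\qquad\inf_Bu=0\ \text{ for every ball }B\subset\Omega .
\end{equation}
\end{Lemma}

\proof
Let $\mathcal F$ be the closure of $C_0^\infty(\Omega)$ in the norm $(\E_\nu(v,v)+\|v\|_2^2)^{1/2}$. For simple $K$, let $u_K$ be the minimizer in $\mathcal F$ of
$$
\mathcal I_K(v)=\E_\nu(v,v)+\E_K(v,v)+\int_\Omega(v^2-2v)\,dx .
$$
By truncation, $0\le u_K\le1$. Let $\Theta$ be as in the proof of Lemma \ref{L:Kato} and $0\le\f\in C_0^\infty(\R^n)$. Then $\Theta'(u_K)\f\in\mathcal F$, and convexity gives $\E_\nu(\Theta(u_K),\f)\le\E_\nu(u_K,\Theta'(u_K)\f)$. The Euler equation therefore implies
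\begin{equation}
\label{eq:uK}
\LL_\nu u_K\le(1-u_K-\LL_Ku_K)\chi_{\{u_K>0\}}\qquad\text{in }\R^n .
\end{equation}

{\em Step 1. For every simple $K_0$, every ball $B\subset\Omega$ and every $\sigma\in(0,1)$ there is a simple $K$ with $\|K\|_\beta\le\sigma$ and $\inf_Bu_{K_0+K}\le\sigma$.}

Take $\zeta\in C_0^\infty(\R^n)$ equal to $x_1$ within distance $9n$ of $\Omega$. Choose $M\ge\max\{1,c/\sigma\}$, then $H_*\ge2M\|\zeta\|_\infty/\sigma$, and then a cascade of height $H\in[H_*,H_*+1]$ with $\rho_1$ small. Let $V,K,F$ be given by Lemma \ref{L:flux}. Translating them, we can assume that $|\{V=H\}\cap B|>0$. Put
$$
u=u_{K_0+K},\qquad z=u-1+\frac{M(\zeta-\|\zeta\|_\infty)+V}H .
$$
Then $\{z>0\}\subset\Omega\cap\{u>0\}\cap\{V>0\}$. By (\ref{eq:uK}) and Lemma \ref{L:flux}, there is a bounded function $\widetilde F\ge\LL_\nu z$ such that
$$
\widetilde F+\LL_{K_0+K}z\le1+\frac{C(M+H)-b_1}H\le-1\qquad\text{on }\{z>0\}.
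$$
Here $C$ depends only on $\nu,\zeta,K_0$, so the last inequality holds for small $\rho_1$. Lemma \ref{L:Kato} gives $\LL_\nu z^+\le\widetilde F\chi_{\{z>0\}}$. We test this with $\phi(|x|/r)$ and let $r\to\infty$. Since $\int_{\{z>0\}}\LL_{K_0+K}z\,dx\ge0$ by symmetry, we obtain
$$
0\le\int_{\{z>0\}}\widetilde F\,dx\le-|\{z>0\}| .
$$
Thus $z\le0$, and $u\le2M\|\zeta\|_\infty/H\le\sigma$ on $\{V=H\}$.

{\em Step 2.} Let $(B^i)$ list the rational balls in $\Omega$, each infinitely often. By Step 1 we can choose inductively simple kernels $K_i$ with $\|K_i\|_\beta\le\sigma_i$, so that
$$
K^i=K_1+\dots+K_i\quad\text{and}\quad u_i=u_{K^i}\qquad\text{satisfy}\qquad\inf_{B^i}u_i<1/i .
$$
Here $\sigma_1=\eps/2$, and $\sigma_{i+1}\le\sigma_i/2$ is selected as follows. The condition $\inf_{B^i}v<1/i$ is open in $L^2$, so it holds whenever $\|v-u_i\|_2\le\gamma_i$, for some $\gamma_i\in(0,1/i)$. Take $\f_i\in C_0^\infty(\Omega)$ with $\mathcal I_{K^i}(\f_i)\le\mathcal I_{K^i}(u_i)+\gamma_i^2/2$. Then take $\sigma_{i+1}$ so small that $\|K\|_\beta\le2\sigma_{i+1}$ implies $\E_K(\f_i,\f_i)\le\gamma_i^2/2$.

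For $j>i$ we get
$$
\mathcal I_{K^i}(u_i)+\|u_j-u_i\|_2^2\le\mathcal I_{K^i}(u_j)\le\mathcal I_{K^j}(u_j)\le\mathcal I_{K^j}(\f_i)\le\mathcal I_{K^i}(u_i)+\gamma_i^2 .
$$
Hence $u_i\to u$ in $L^2$, and $\inf_{B^i}u<1/i$ for all $i$. This is the second statement in (\ref{eq:bad}).

Let $K=\sum K_i$ and $dJ_i=dJ_\nu+K^i\,dxdy$. Since $\E_{J_i}(u_i,u_i)\le|\Omega|$, the functions $\delta u_i\,\frac{dJ_i}{dJ}$ are bounded in $L^2(J)$. Along a subsequence they converge to $\delta u$ $J$-a.e., hence weakly in $L^2(J)$. Every test function $\f$ for $J$ belongs to $\mathcal F$, by mollification. Passing to the limit in the Euler equations we find $\E_J(u,\f)=\int(1-u)\f\,dx\ge0$.

Finally, (\ref{eq:Pic}) gives $\int(1-u)\eta^2/(u+t)\,dx\le\E_J(\eta,\eta)$ for all $\eta\in C_0^\infty(\Omega)$ and $t>0$. Thus $u>0$ a.e.\ in $\Omega$.
\QED

It remains to build cascades. The cylindrical ones are explicit. We fix an integer $\Gamma=\Gamma(\beta)\ge13$ such that $(\Gamma^{1/\beta}/2)^{\beta-1}\ge2$.

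\begin{Lemma}
\label{L:cyl}
If $n\ge2$ and $\int_1^\infty\big(\ell\,h(e^{-\ell})\big)^{-1/\beta}d\ell=\infty$, then high cascades exist.
\end{Lemma}

\proof
Put $\rho(N)=\big(2cNh(64^{-N})\big)^{-1/\beta}$, with $c$ from (\ref{eq:cut}). As $h$ is monotone, the sum of $N\rho(N)$ over the powers $N$ of $\Gamma$ diverges. The terms with $h(64^{-N})>N^2$ have a finite sum, and we discard them. Let $N_1<N_2<\dots$ be the remaining powers, starting from a large one. Then $\rho_k:=\rho(N_k)\ge N_k^{-4}$ and $b_k\ge2b_{k-1}$. We define
$$
W_k=W_{k-1}+\rho_k\sum_{j=1}^{N_k}\phi\big(8^{N_k+j}|x'|\big),\qquad S_k=\{|x'|<8^{-N_k}\},\qquad P_{k-1}=\{|x'|<8^{-N_k/2}\}.
$$
By (\ref{eq:cut}), $\LL_\nu(W_k-W_{k-1})\le b_k/2$, and (C2) follows. Since $N_k\ge4N_{k-1}$, we have $W_{k-1}=H_{k-1}$ on $P_{k-1}$. Hence $E_{k,j}=\{|x'|<2\cdot8^{-N_k-j-1}\}$ for $0\le j<N_k$, which gives (C3). Conditions (C1) and (C4) follow from $\rho_k\ge N_k^{-4}$. We stop as soon as the height reaches $H_*$, shortening the last sum accordingly, and we take $P_m=\{W_m=H_m\}$.
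\QED

For a general $\nu$ the cut-off functions must be replaced by functions adapted to $G$. We obtain them from an obstacle problem on the torus. Let
$$
\overline T(\ell)=\sup\big\{G(A)~|~A\text{ is $1$-periodic},\ [A]\le e^{-\ell}\big\}\ \ge\ T(\ell).
$$

\begin{Lemma}
\label{L:trap}
Let $0<t<\overline T(\ell)$. There is a $1$-periodic function $0\le U\le1$ with
$$
\LL_\nu U\le2/t,\qquad[U>0]\le4e^{-\ell}/t,\qquad[U=1]>0 .
$$
If $t+\overline T(\ell')<\overline T(\ell)$, we can achieve in addition that $[U=1]>e^{-\ell'}$.
\end{Lemma}

\proof
Take an open $1$-periodic set $A$ with $[A]\le2e^{-\ell}$ and $G(A)>t$, respectively $G(A)>t+\overline T(\ell')$. By lower semicontinuity, $\sup G*\chi_A\ge G(A)$.

Let $f$ minimize the convex functional $\int_{[0,1)^n}(\frac12f\,G*f-tf)\,dx$ among $1$-periodic functions with $0\le f\le\chi_A$. Put $v=G*f$, so that $v+\LL_\nu v=f$. By minimality, $f=0$ on $\{v>t\}$ and $f=\chi_A$ on $\{v<t\}$. Lemma \ref{L:Kato} gives $\LL_\nu(v-t)^+\le-t\chi_{\{v>t\}}$, and integration over a period shows that $v\le t$. Consequently
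$$
G(A)\le\sup G*\big(f+\chi_{\{v=t\}}\big)\le t+\sup G*\chi_{\{v=t\}} .
$$
This excludes $[v=t]=0$, respectively $[v=t]\le e^{-\ell'}$. By Lemma \ref{L:Kato} and Chebyshev's inequality, $U=(2v/t-1)^+$ has the required properties.
\QED

We have no control on the intermediate level sets of $U$. Condition (C3) will be enforced by random translations.

\begin{Lemma}
\label{L:random}
Let $0\le W\le H$ and $0\le U\le1$ be $\eta$-periodic functions with
$$
[W=H]\ge p>0,\qquad[U>0]\le\sigma,\qquad[U=1]>0,\qquad\LL_\nu U\le1/\tau .
$$
Let $\rho>0$, and let $M,N\ge1$ be integers such that $N^2\big(\frac1{Mp}+M8^N\sigma\big)\le10^{-5}$. Then there is an $\eta$-periodic function $0\le\widetilde U\le N$ with $\LL_\nu\widetilde U\le N/\tau$ and $[\widetilde U>0]\le M8^N\sigma$, such that $\widetilde W=W+\rho\widetilde U$ satisfies
$$
[\widetilde W>H+(j-1)\rho]\ge7\,[\widetilde W>H+j\rho]\quad(1\le j<N),\qquad[\widetilde W=H+N\rho]\ge\tfrac12Mp\,[U=1].
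$$
\end{Lemma}

\proof
For $0\le i<N$ let $\Xi_i$ consist of $M8^i$ random points, all independent and uniform in $[0,1)^n$. We put
$$
\widetilde U=\max_{0\le i<N}\ \max_{\xi\in\Xi_i}\big(NU(\cdot-\xi)-i\big)^+ .
$$
The bounds on $\widetilde U$ hold for every choice of points, by Lemma \ref{L:Kato}. Let
$$
D_m(\xi)=\{W+\rho NU(\cdot-\xi)>H+m\rho\}\quad(0\le m<N),\qquad D_N(\xi)=\{W=H,\ U(\cdot-\xi)=1\}.
$$
Then $\{\widetilde W>H+j\rho\}$ is the union of the sets $D_{i+j}(\xi)$ with $i<N-j$ and $\xi\in\Xi_i$. Also, $\widetilde W=H+N\rho$ on $D_N(\xi)$ for $\xi\in\Xi_0$.

Put $O_m=\{NU>m\}$ for $m<N$, and $O_N=\{U=1\}$. We have
$$
\{W=H\}\cap(\xi+O_m)\subset D_m(\xi)\subset\xi+O_m .
$$
So the expectation $d_m$ of $[D_m(\xi)]$ is at least $p[O_m]>0$, and $[D_m(\xi)]\le d_m/p$. By Chebyshev's inequality, $\sum_{\xi\in\Xi_i}[D_m(\xi)]$ differs from $M8^id_m$ by at most $1\%$, except with probability $10^4/(Mp)$.

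Let $D_m'(\xi)$ be the part of $D_m(\xi)$ where $U(\cdot-\xi')>0$ for some other sample point $\xi'$. The expectation of $[D'_m(\xi)]$ is at most $M8^N\sigma d_m$. Hence $\sum_{\xi\in\Xi_i}[D_m'(\xi)]\le M8^id_m/100$, except with probability $100M8^N\sigma$.

There are at most $2N^2$ pairs $(i,m)$, so some choice of points satisfies all these estimates. The sets $D_m(\xi)\setminus D'_m(\xi)$ that belong to different sample points are disjoint. Therefore
$$
0.98\,y_j\le[\widetilde W>H+j\rho]\le1.01\,y_j,\qquad\text{where }\ y_j=M\sum_{m=j}^{N-1}8^{m-j}d_m,
$$
and $[\widetilde W=H+N\rho]\ge0.98\,Md_N$. Since $y_{j-1}\ge8y_j$, the lemma follows.
\QED

We say that $\nu$ has {\em order zero} if $\int(1\wedge|z|^\alpha)\,d\nu<\infty$ for all $\alpha>0$. In this case $h(r)=o(r^{-\alpha})$ as $r\to0$, for all $\alpha>0$.

\begin{Lemma}
\label{L:per}
High cascades exist if $\sup_{L\ge1}\big(I(e^L)-I(L)\big)=\infty$. They also exist if $\nu$ has order zero and $I(\infty)=\infty$.
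\end{Lemma}

\proof
Fix $H_*$ and $\rho_*$. All levels $\ell,L$ used in the construction are large, depending on $n,\beta,\nu,H_*,\rho_*$.

{\em Step 1: good levels.} Put $q=1.01$, $\theta=q^{(1-\beta)/2}<1$ and $d(\ell)=(\ell^{\beta-1}\overline T(\ell))^{1/\beta}$. A power $\ell$ of $q$ is {\em good} if
$$
\overline T(\ell)\ge\ell^{-2}\qquad\text{and}\qquad\overline T(q\ell)\le\theta\,\overline T(\ell).
$$
If $d$ is bounded, then for $1\le L<L'$
\begin{equation}
\label{eq:good}
I(L')-I(L)\le C+C\sum_{\ell\in[L,L']\ {\rm good}}d(\ell).
\end{equation}
Indeed, $I(q\ell)-I(\ell)\le c\,d(\ell)$. If the second condition fails, then $d(q\ell)\ge q^{(\beta-1)/(2\beta)}d(\ell)$. So a run of such powers is controlled by the power that follows it, or by $\sup d$ if it reaches the end of the interval. The sum of $d$ over the powers that violate the first condition is finite. This proves (\ref{eq:good}).

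Suppose that $\overline T(\ell)\ge\ell^{-2}$, and set $\tau=(1-\theta)\overline T(\ell)/4$. Apply Lemma \ref{L:trap} with $t=2\tau$, and with $\ell'=q\ell$ if $\ell$ is good. For a dyadic $\eta\ge e^{-\ell/(100n)}$, let $U_{\ell,\eta}$ be the maximum of the translates of the resulting function by $\eta\mathbb Z^n$. Then
\begin{equation}
\label{eq:U}
\LL_\nu U_{\ell,\eta}\le1/\tau\le c\,\ell^2,\qquad[U_{\ell,\eta}>0]\le e^{-0.98\ell},\qquad[U_{\ell,\eta}=1]>0,
\end{equation}
and $[U_{\ell,\eta}=1]\ge e^{-1.01\ell}$ for good $\ell$. Let $\rho(\ell)$ be the largest dyadic number with $\rho(\ell)^\beta\le\tau/\ell$. We have
$$
\ell^{-4}\le\rho(\ell)\le\ell^{-1/2},\qquad\lfloor\ell/100\rfloor\,\rho(\ell)\ge c\,d(\ell).
$$

{\em Step 2: rising stages.} We build periodic cascades stage by stage. The data of the last stage built so far are denoted by $W,H,\rho,b$ and $P=\{W=H\}$, and $\eta$ is a period of $W$. At the start $W=0$, $H=b=0$, $P=\R^n$, and $\eta$ is at our disposal. The cascade is {\em ready for} $\ell$ if
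$$
e^{-\ell/(100n)}\le\eta\le\ell^{-4},\qquad[P]\ge e^{-0.01\ell},\qquad2b\le\rho(\ell)^{1-\beta}.
$$
In this case we apply Lemma \ref{L:random} to $W$ and $U_{\ell,\eta}$, with the step $\rho(\ell)$, with $M=\lceil e^{0.9\ell}\rceil$, $p=e^{-0.01\ell}$, $\sigma=e^{-0.98\ell}$, and with any $1\le N\le\ell/100$. Note that $M8^N\sigma\le e^{-0.05\ell}$. We append the function $\widetilde W$, with $S=\{\widetilde U>0\}$. Conditions (C1)--(C4) hold, because
$$
\eta\le\rho(\ell),\qquad b+\rho(\ell)N/\tau\le\rho(\ell)^{1-\beta},\qquad100\,\ell^4e^{-0.05\ell}\le[P].
$$
We always take $N=\lfloor\ell/100\rfloor$, so that the height grows by at least $c\,d(\ell)$. The only exception is when the height $H_*$ can be reached. Then we take the least $N$ that reaches it, and stop.

If $\ell$ is good, the new set $P$ has $[P]\ge e^{-0.13\ell}$. By the choice of $\Gamma$, the new cascade is then ready for every good $\ell'\ge\Gamma\ell$ such that $\eta\le(\ell')^{-4}$. Notice that the powers of $q$ split into a bounded number of {\em sparse} families, that is, families whose consecutive ratios are at least $\Gamma$.

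If $d$ is unbounded, a single rising stage at a level with large $d(\ell)$ reaches $H_*$. So we assume from now on that $d$ is bounded.

{\em Step 3: the first assertion.} Take a dyadic $\eta\in[e^{-5L},e^{-4L}]$. The difference $I(500nL)-I(L)$ is bounded. By (\ref{eq:good}), for suitable large $L$ the interval $[500nL,e^L]$ contains a sparse family of good levels with $\sum d(\ell)$ as large as we please. The rising stages at these levels reach $H_*$.

{\em Step 4: the second assertion.} Now the period has to be refined along the way. Let $0\le U\le1$ be $\eta'$-periodic with $[U=1]>0$, and let $\rho'$ be dyadic. If
\begin{equation}
\label{eq:flat}
\eta'\le\eta\le\rho'\le\rho,\qquad H\LL_\nu U\le(\rho')^{1-\beta},\qquad100\,(\rho')^{1-\beta}[U>0]\le[P],
\end{equation}
then we can append a {\em flat stage}, with the function $HU$, the step $\rho'$, $N=0$ and $S=\{U>0\}$.

Fix an integer $D\ge\max\{8,5/(\beta-1)\}$ and consider the blocks $[L,L^2)$, where $L=2^{2^i}$. By (\ref{eq:good}), there is a sparse family of good levels with $\sum d(\ell)=\infty$. Restricting $i$ to a suitable residue class, we can assume that consecutive occupied blocks satisfy $L'\ge L^{4D}$. We drop finitely many blocks. We claim that we can arrive at each occupied block with
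\begin{equation}
\label{eq:inv}
e^{-L/(100n)}\le\eta\le L^{-D},\qquad[P]\ge e^{-0.01L},\qquad b\le L^{(\beta-1)/4}.
\end{equation}
For the first block we take the empty cascade and $\eta=L^{-D}$.

Assume (\ref{eq:inv}). The cascade is ready for the first chosen level in $[L,L^2)$, and we perform the rising stages at all chosen levels of this block. Let $\ell$ be the last of them. Next we append a flat stage with $U=U_{\ell,\eta'}$ and $\rho'=L^{-D}$, where $\eta'$ is the least dyadic number not below $e^{-\ell/(100n)}$. Conditions (\ref{eq:flat}) follow from (\ref{eq:U}), because
$$
c\,H_*\ell^2\le L^5\le(\rho')^{1-\beta}\le L^D,\qquad[P]\ge e^{-0.13\ell}.
$$
After this stage the current data satisfy
\begin{equation}
\label{eq:inv2}
\eta\le\rho\le L^{-D},\qquad[P]\ge\eta^{200n}.
\end{equation}

Let $L'$ correspond to the next occupied block. As long as $\eta>(L')^{-D}$, we append a flat stage with
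$$
\eta'=\eta^2,\qquad U(x)=\max_{\xi\in\eta'\mathbb Z^n}\phi(|x-\xi|/r),\qquad r=n\eta^{402},
$$
taking for $\rho'$ the largest dyadic number not exceeding $\min\{\rho,\eta^{1/(5D)}\}$. Then
$$
\eta^{400n}\le[U=1]\le[U>0]\le c\,\eta^{400n},\qquad\eta^{-(\beta-1)/(5D)}\le(\rho')^{1-\beta}\le\eta^{-1}.
$$
Since $\LL_\nu U\le c\,h(r)$ and $\nu$ has order zero, (\ref{eq:flat}) holds, and (\ref{eq:inv2}) is reproduced. When this procedure ends, we have
$$
\min\big\{(L')^{-2D},e^{-L^2/(100n)}\big\}\le\eta\le(L')^{-D},\qquad\rho\ge\min\big\{L^{-D},\tfrac12(L')^{-1/5}\big\}\ge(L')^{-1/4}.
$$
Together with (\ref{eq:inv2}) and $L'\ge L^{4D}$, this gives (\ref{eq:inv}) for $L'$. The claim is proved. As $\sum d(\ell)=\infty$, the height $H_*$ is reached after finitely many stages.
\QED

\section{Main results}\label{S:main}

We can now put together the two halves of the argument.

\begin{Theorem}
\label{T:main}
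Let $n\ge1$, $\beta\in(1,2]$, and let $\nu$ be a symmetric measure with $\int(1\wedge|z|^\beta)\,d\nu<\infty$.

\noindent
$(i)$ If
\begin{equation}
\label{eq:test}
\int_1^\infty\Big(\frac{T(\ell)}\ell\Big)^{1/\beta}d\ell<\infty,
\end{equation}
then {\rm(SMP)} holds. More precisely, let $J\in\mathcal K_\beta(\nu;\Omega)$ and let $u\ge0$ be a supersolution in the domain $\Omega$. Then either $\inf_Du>0$ for all $D\Subset\Omega$, or $u=0$ a.e.\ in $\Omega$ and $J(\Omega\times\{u>0\})=0$.

\noindent
$(ii)$ Assume that {\rm(\ref{eq:test})} fails and that one of the following conditions is satisfied:
\begin{itemize}
\item[$(a)$] $\nu$ has order zero;
\item[$(b)$] $n\ge2$ and $\nu$ is rotation invariant;
\item[$(c)$] $I(e^L)-I(L)$ is unbounded.
\end{itemize}
Then {\rm(SMP)} fails. Moreover, for every bounded domain $\Omega$ there are symmetric kernels $K\ge0$ with $\|K\|_\beta$ arbitrarily small, such that $\LL_\nu+\LL_K$ has a bounded nonnegative supersolution of finite energy that is positive a.e.\ in $\Omega$ and has infimum zero on every ball in $\Omega$.
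\end{Theorem}

\proof
Condition (\ref{eq:test}) implies $T\to0$. By Lemma \ref{L:ae}, either the second alternative in $(i)$ holds, or $u>0$ a.e.\ in $\Omega$. In the latter case, fix a point of $\Omega$ and concentric balls around it as in Lemma \ref{L:DG}. For small $t>0$ we have $|\{u<t\}\cap B_{3R}|\le\eps_0$. That lemma, applied to $u/t$, gives $u\ge t/4$ in $B_R$. A finite covering completes the proof of $(i)$.

In the cases $(a)$ and $(c)$ high cascades exist by Lemma \ref{L:per}. In the case $(b)$, Lemma \ref{L:rad} shows that the integral in Lemma \ref{L:cyl} diverges, so high cascades exist again. Now $(ii)$ follows from Lemma \ref{L:counter}.
\QED

For rotation invariant measures the test can be read directly from $\nu$. The next statement follows from Theorem \ref{T:main}$(i)$ and Lemmata \ref{L:rad}, \ref{L:cyl} and \ref{L:counter}.

\begin{Corollary}[Rotation invariant lower bounds]
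Let $n\ge2$ and let $\nu$ be rotation invariant. Then {\rm(SMP)} holds if and only if
$$
\int_0^{1/2}\frac{dr}{r\,\big(h(r)\log\frac1r\big)^{1/\beta}}<\infty .
$$
\end{Corollary}

For example, if $n\ge2$, the lower bound $|z|^{-n}\chi_{B_1}(z)\,dz$ suffices for each $\beta<2$, but not for $\beta=2$.

\begin{Corollary}[Critical order]
For arbitrary $\nu$, let $\gamma_*$ be the supremum of those $\gamma\ge0$ for which $G=g\,dx$ with $\int g\log^\gamma(1+g)\,dx<\infty$. Put $\gamma_*=0$ if $G$ has no density. Then {\rm(SMP)} holds if $\beta<1+\gamma_*$, and fails if $\beta>1+\gamma_*$.
\end{Corollary}

\proof
If the integral is finite for some $\gamma>\beta-1$, then $T(\ell)\le e^{-\ell/2}+C\ell^{-\gamma}$, and (\ref{eq:test}) follows. Conversely, (SMP) excludes $(c)$. So $I(\ell)-I(\ell/2)$ is bounded, whence $T(\ell)\le C\ell^{1-\beta}$. Thus $G$ has a density $g$, and $G(\{g>e^\ell\})\le C\ell^{1-\beta}$. This gives $\gamma_*\ge\beta-1$.
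\QED

Finally we return to the setting (\ref{eq:model}).

\begin{Corollary}[Dirichlet, Restricted and Semirestricted operators]
\label{C:Z}
Let $n\ge1$ and let $dJ=\chi_Z\,k\,dxdy$, where $k>0$ is measurable and symmetric. Assume that $\int(1\wedge|x-y|^2)J(x,dy)$ is locally bounded in $\Omega$, and that for some $\kappa>0$ and $\gamma>2$
$$
k(x,y)\ge\kappa\,|x-y|^{-n}\Big(\log\log\frac1{|x-y|}\Big)^\gamma\qquad\text{for all sufficiently close }x,y\in\Omega .
$$
Let $u$ be nonconstant on $U_1\cup U_2$ with finite infimum $m$. Suppose that $u-m$, extended by zero, is a supersolution in $\Omega$. Then
$$
\mathop{\rm ess\,lim\,inf}_{y\to x}u(y)>m\qquad\text{for every }x\in\Omega .
$$
In every dimension the statement is false for $\gamma=2$.
\end{Corollary}

\proof
Let $d\nu=j\,dz$, where $j(z)=|z|^{-n}(\log\log\frac1{|z|})^\gamma$ near the origin, and $j$ is radial, positive, bounded and integrable away from it. Both $h(e^{-\ell})$ and $\nu(\R^n\setminus B_{e^{-\ell}})$ are of order $\ell\log^\gamma\ell$. Splitting off the jumps longer than $r$ we get
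$$
\mu_t(A)\le e^{-t\nu(\R^n\setminus B_r)}+\frac{|A|}{\nu(\R^n\setminus B_r)}\,\sup_{\R^n\setminus B_r}j .
$$
With $r=e^{-\ell/(2n+2)}$ this gives $T(\ell)\le C/(\ell\log^\gamma\ell)$ for large $\ell$. The reverse bound follows from (\ref{eq:Glow}). So for $\beta=2$ condition (\ref{eq:test}) is equivalent to $\gamma>2$.

Since $\Omega\times(U_1\cup U_2)\subset Z$ and $k>0$, the second alternative in Theorem \ref{T:main}$(i)$ would make $u$ constant. This proves the first claim. For $\gamma=2$ take $U_1=U_2=\R^n$ and use the case $(a)$ of Theorem \ref{T:main}$(ii)$.
\QED

\begin{Remark}
For the kernel {\rm(\ref{eq:model})}, our test functions are limits in $H^s$ of smooth ones. By {\rm\cite[Lemma 2.1]{MN}}, Corollary \ref{C:Z} therefore contains the strict inequality of {\rm\cite[Theorem 4.1]{MN}} for supersolutions bounded from below. That theorem also provides a lower semicontinuous representative, and local lower bounds when $m=-\infty$. We make no such claims for the class {\rm(\ref{eq:class})}. The supersolutions in Theorem \ref{T:main}$(ii)$ have no lower semicontinuous representative on any ball in $\Omega$.
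\end{Remark}

\begin{Remark}
If $(c)$ fails, then $I(L)$ grows more slowly than every iterated logarithm. Proposition \ref{P:1d} shows that the alternatives $(a)$--$(c)$ cannot be omitted altogether, and that $n\ge2$ is needed in $(b)$. For $n\ge2$ we do not know whether {\rm(\ref{eq:test})} is necessary for measures that satisfy none of them.
\end{Remark}

\appendix
\section{Appendix}

On the line, a Lipschitz cut-off function can be made flat on any given open set of small measure. This allows one to improve Lemma \ref{L:DG} for very lacunary measures.

\begin{Proposition}
\label{P:1d}
Let $n=1$ and $\beta\in(1,2]$. There is a measure $\nu$ with $\int|z|^\beta d\nu<\infty$, whose density is a nonincreasing function of $|z|$, such that {\rm(\ref{eq:test})} fails but {\rm(SMP)} holds.
\end{Proposition}

\proof
Define recursively
$$
r_j=e^{-\ell_j},\qquad m_j=r_j^{1/2-\beta},\qquad\ell_{j+1}=\big(m_j\,j^{-\beta}\big)^{1/(\beta-1)},
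$$
with $\ell_1$ so large that $\ell_{j+1}\ge2\ell_j$ for all $j$. Let $\nu=\sum m_j\sigma_j$, where $\sigma_j$ is the uniform probability measure on $(-r_j,r_j)$. Then $\int|z|^\beta d\nu\le\sum r_j^{1/2}<\infty$.

We have $h(r_{j+1}^{1/4})\le Cm_j$, so (\ref{eq:Glow}) gives $T(\ell_{j+1}/5)\ge1/(Cm_j)$. Hence the interval $(\ell_{j+1}/10,\ell_{j+1}/5)$ contributes at least $1/(Cj)$ to $I(\infty)$. These intervals are disjoint, and (\ref{eq:test}) fails.

On the other hand, $\mu_t$ has a part of mass $1-e^{-tm_j}$ with density at most $1/(2r_j)$. Thus $T\to0$, and the pairs $(1/m_j,\ell_j)$ are admissible. As in the proof of Theorem \ref{T:main}$(i)$, it suffices to obtain the conclusion of Lemma \ref{L:DG}. We keep the notation of its proof.

Let $E=\{u<1\}\cap B_{3R}$, and let $E^*$ be the union of all open intervals at least half of which is occupied by $E$. By the Vitali covering lemma, $|E^*|\le6|E|\le R/2$ if $\eps_0\le R/12$. So we can choose $\zeta$ in (\ref{eq:zeta}) with $\zeta'=0$ on $E^*$.

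Fix $j$ with $r_j<R$. Let $S'$ be the set of $x\in S$ with $|E\cap(x-r_j,x+r_j)|\ge r_j$, and put $S''=S\setminus S'$. For $x\in S'$ the function $\zeta$ is constant on $(x-r_j,x+r_j)$, so that $\int|\delta\zeta|\,J(x,dy)\le Cr_j^{1-\beta}$. For $x\in S''$ we have $w^-\ge\frac12$ on at least half of this interval. We insert both facts in (\ref{eq:Cacc}), and use (\ref{eq:Young}) only for $x\in S''$. This gives
$$
\frac12\,\E_J(v,f)+\frac{\kappa m_j}4\int_{S''}f\,dx\le Cr_j^{1-\beta}X+C\lambda^{\beta-1}\int_{S''}(f+1)\,dx .
$$
For $1\le\lambda\le\lambda_j:=\big(\kappa m_j/(4C)\big)^{1/(\beta-1)}$ the last integral of $f$ is absorbed by the left-hand side. By (\ref{eq:comp}) and $\beta\le2$, estimate (\ref{eq:Lambda}) then holds with $\Lambda=C\lambda r_j^{1-\beta}$.

We integrate (\ref{eq:Herbst}) over $[\lambda_{j-1},\lambda_j]$, with $(\tau,\ell)=(1/m_j,\ell_j)$. For large $j$ the increment of $Y/\lambda$ is at most
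$$
C\Big(\frac{\ell_j}{\lambda_{j-1}}+r_j^{1/2}\log\lambda_j\Big)\le C\Big((j-1)^{-\beta/(\beta-1)}+\ell_je^{-\ell_j/2}\Big).
$$
These numbers are summable, and the argument ends exactly as in Lemma \ref{L:DG}.
\QED

\end{document}
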